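\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fK}{\mathfrak K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

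\title[Observability without thickening]{Observability of the Schr\"odinger equation with subquadratic potential, without thickening the observation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study observability of the Schr\"odinger equation in $\R^d$ with a potential of at most quadratic growth. Prouff related it to the Hamiltonian flow, up to thickening the observation set by a large radius, and conjectured an exact criterion. We prove that this criterion is necessary for every Borel set. We prove that it is sufficient, for the set itself and in the same time, in three cases: sets with a weak interior ball property in any dimension, all Borel sets in dimension one, and all rotation-invariant Borel sets when the potential is radial. The potential need not be confining. In particular, the free equation is observable in any time from any relatively dense union of balls of a fixed radius, which answers a question of Green and Kleinhenz. Sufficiency for arbitrary Borel sets in dimension $d\ge2$ is left open.
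\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $V$ be a real potential on $\R^d$, bounded from below, and consider the equation
\begin{equation}\label{eq:S}
i\partial_t\psi=P\psi,\qquad P=-\tfrac12\Delta+V(x).
\end{equation}
A Borel set $\omega\subset\R^d$ \emph{observes} \eqref{eq:S} in time $T>0$ if
\begin{equation}
\exists C>0:\ \forall u\in L^2(\R^d),\qquad \|u\|_{L^2(\R^d)}^2\le C\int_0^T\|e^{-itP}u\|_{L^2(\omega)}^2\,dt.\tag*{$\Obs(\omega,T)$}
\end{equation}
We call $C$ the cost. The problem is to determine the pairs $(\omega,T)$ for which this holds.

On compact manifolds, geometric control is sufficient \cite{Leb}, but the torus shows that it is not necessary \cite{Jaf}. For the free equation in $\R^d$, an observing set has to be \emph{thick}: $\inf_x|\omega\cap B_R(x)|>0$ for some $R$. Thickness is sufficient if $d=1$ \cite{HWW,MPS,SSY}. For $d\ge2$, the known sufficient conditions include periodicity \cite{Tau,LBM}, thickness at scales that shrink at infinity \cite{LBY}, and the comb geometric control condition of Green and Kleinhenz \cite{GK}. The latter authors ask whether every bounded, uniformly continuous, relatively dense observation function is enough \cite[Question 1]{GK}.

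For unbounded potentials, exact results on measurable sets concern $V=|x|^{2m}$ on the line. They are due to Huang, Wang and Wang \cite{HWW} for integer $m$, to Chen, Liu and Liu \cite{CLL} for $m=1/2$, and to Y.~Wang \cite{Wan} for $0<m\le1$. General confining subquadratic potentials, in any dimension, were treated by Prouff \cite{Pro}. His theorem, recalled below, is the one we improve.

\subsection*{Motivations, assumptions and notation}

We work throughout under the following hypothesis.

\begin{assumption}\label{ass}
The potential is real, bounded from below, and of the form $V=V_0+W$. Here $W\in L^\infty$ tends to zero at infinity, $V_0$ is smooth, and $\partial^\alpha V_0$ is bounded for $|\alpha|=2$ and tends to zero at infinity for $|\alpha|\ge3$.
\end{assumption}

The potentials of \cite{Pro} satisfy $V\asymp\langle x\rangle^{2m}$ at infinity and $\partial^\alpha V=O(\langle x\rangle^{2m-|\alpha|})$ with $0<m\le1$, so they are covered with $W=0$. So are $V=0$ and, with a suitable $W$, the powers $|x|^{2m}$ for $0<m\le1$. The operator $P$ is essentially self-adjoint on $C_c^\infty$, and its domain contains the Schwartz space $\cS$.

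Let $\phi^t(\rho)=(x^t(\rho),\xi^t(\rho))$ be the flow of $\dot x=\xi$, $\dot\xi=-\nabla V_0(x)$ on $\R^{2d}$. For $A\subset\R^d$ and a Borel set $\omega$, put
\[
A_R=\bigcup_{x\in A}B_R(x),\qquad \fK(\omega,T)=\liminf_{\rho\to\infty}\big|\{t\in(0,T):x^t(\rho)\in\omega\}\big|.
\]
For his class of potentials, Prouff proves two implications \cite[Theorem 1.3]{Pro}. If $\fK(\omega,T_0)>0$, then $\Obs(\omega_R,T)$ holds for $T>T_0$ and a sufficiently large $R$, of order $1/\fK(\omega,T_0)$. Conversely, $\Obs(\omega,T)$ implies $\fK(\omega_R,T)>0$ for large $R$. This does not decide whether a given set observes. For instance, a large thickening of a thick set is the whole space. He conjectures in \cite[\S1.4.2]{Pro} that the exact criterion is
\begin{equation}
\exists R>0:\qquad\liminf_{\rho\to\infty}\int_0^T\big|\omega\cap B_R(x^t(\rho))\big|\,dt>0.\tag*{$\Dyn(\omega,T)$}
\end{equation}

\begin{definition}\label{def:reg}
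A Borel set $\omega$ is \emph{regular} if for every $\gamma>0$ there are $\eps,L>0$ such that $\omega\cap B_L(z)$ contains a ball of radius $\eps$ whenever $|\omega\cap B_1(z)|\ge\gamma$.
\end{definition}

Any union of balls of a fixed radius is regular. So is any Borel set for which $\sup_z|(\partial\omega)_\eps\cap B_1(z)|\to0$ as $\eps\to0$, for example a domain with uniformly Lipschitz boundary.

\subsection{Main result}

\begin{theorem}\label{thm}
Let $d\ge1$, let $V$ satisfy Assumption~\ref{ass}, and let $T>0$.
\begin{enumerate}
\item[(i)] \emph{(Necessary condition)} For every Borel set $\omega$, $\Obs(\omega,T)$ implies $\Dyn(\omega,T)$.
\item[(ii)] \emph{(Sufficient condition)} $\Dyn(\omega,T)$ implies $\Obs(\omega,T)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ is regular;
\item[(b)] $d=1$ and $\omega$ is any Borel set;
\item[(c)] $V_0$ and $W$ are radial and $\omega$ is any rotation-invariant Borel set.
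\end{enumerate}
\item[(iii)] \emph{(Arbitrarily small thickening)} For every $A\subset\R^d$ and every $\eps>0$,
\[
\Obs(A_\eps,T)\iff\exists R>0:\ \fK(A_R,T)>0.
\]
In particular, the left-hand side does not depend on $\eps$.
\end{enumerate}
\end{theorem}

\subsection{Idea of proof and comments}

Suppose that a sequence of solutions is asymptotically invisible from $\omega$. By averaging over phase space, we select for each solution a classical trajectory along which it is invisible \emph{relative to its own local size}. In the frames moving with these trajectories, the renormalized solutions converge to a nonzero tempered solution of a Schr\"odinger equation with a quadratic potential whose coefficients are only measurable in time. The limit vanishes on a fixed ball for a set of times of positive measure. Proposition~\ref{prop:UC}, the main new ingredient, shows that this is impossible.

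\begin{itemize}
\item By (iii), the necessary condition of \cite{Pro} is already sufficient for observability from every neighborhood $\omega_\eps$. Trajectories need not enter the observation set. It is enough that they spend some time at bounded distance from it.
\item The invariance properties in \cite[Theorem 1.3]{Pro} are preserved. The conditions $\Dyn(\omega,T)$ and $\fK(A_R,T)>0$ ignore bounded sets, by Lemma~\ref{lem:escape}. Up to changing $R$, they are also unaffected if we add to $V_0$ a smooth function with bounded gradient, since by Gr\"onwall's lemma the two flows stay at bounded distance on $[0,T]$.
\item Taking weak limits of translates is a classical method going back to Favard and Beurling; see \cite{GOR} for a phase space version. Chen, Liu and Liu \cite{CLL} use a weighted selection of centers on the real line, of which ours is an analogue along the Hamiltonian flow. The moving frames come from the theory of coherent states \cite{CR}, whose relevance to the conjecture is pointed out in \cite{Pro}.
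\item We do \emph{not} prove that $\Dyn$ implies $\Obs$ for every Borel set when $d\ge2$. For $V=0$, this would include all periodic sets of positive measure. That case is known for $d=2$ \cite{LBM} and, to our knowledge, open for $d\ge3$; see \cite{BZ} for the corresponding problem on the torus. Our proofs are by contradiction and give no explicit cost.
\end{itemize}

\subsection{Examples in dimension one}

On the line, the criterion is a density condition on the intervals $I_T(\rho)=\{x^t(\rho):0\le t\le T\}$ swept by trajectories.

\begin{proposition}\label{prop:swept}
Let $d=1$ and let $\omega$ be a Borel set. Then $\Obs(\omega,T)$ holds if and only if
\[
\exists R>0:\qquad\liminf_{\rho\to\infty}\frac{|\omega\cap I_T(\rho)_R|}{|I_T(\rho)_R|}>0.
\]
\end{proposition}

This determines optimal times exactly. In the next example, the optimal time was known up to multiplicative constants \cite{Wan}.

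\begin{proposition}\label{prop:power}
Let $d=1$ and $V=\frac12|x|^{2m}$ with $\frac12<m<1$. Following \cite{Wan}, set
\[
\kappa(\omega)=\inf\Big\{a>0:\liminf_{|x|\to\infty}|x|^{1-2m}\,\big|\omega\cap B_{a|x|^{2m-1}}(x)\big|>0\Big\}\in[0,+\infty].
\]
Then $\Obs(\omega,T)$ holds if and only if $T>4\sqrt{\kappa(\omega)/m}$.
\end{proposition}

\subsection{Examples in higher dimension}

\begin{proposition}\label{prop:thick}
Let $T>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If every ball of radius $L$ contains a ball of radius $\eps$ included in the Borel set $\omega$, then $\Obs(\omega,T)$ holds, with a cost depending only on $V,T,\eps,L$.
\item[(ii)] If $\nabla V_0$ is bounded, a regular set observes in time $T$ if and only if it is thick.
\item[(iii)] If $d\ge2$, $V_0$ and $W$ are radial, and $V_0$ is nondecreasing in $|x|$, then a rotation-invariant Borel set observes in time $T$ if and only if it is thick.
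\end{enumerate}
\end{proposition}

Let $a\ge0$ be uniformly continuous, with average at least $\eta>0$ on all cubes of some fixed size. Then (i) applies to $\omega=\{a>\eta/2\}$. With $V=0$, this answers \cite[Question 1]{GK} affirmatively, in every dimension and in every time. Assertion (iii) covers the isotropic harmonic oscillator, for which \cite[\S1.4.3]{Pro} gives a necessary condition.

\subsection{Plan of the article}

Section~\ref{sec:class} contains two lemmas on the flow, and Section~\ref{sec:UC} the unique continuation result. Assertions (i), (ii)(a) and (iii) of Theorem~\ref{thm} are proved in Section~\ref{sec:main}, and (ii)(b), (ii)(c) in Section~\ref{sec:rough}. Section~\ref{sec:ex} treats the examples. Standard material is gathered in two appendices.

\section{Study of the classical dynamics}\label{sec:class}

Along the trajectory $x^t=x^t(\rho)$, set $H_\rho(t)=\Hess V_0(x^t)$ and
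\[
r_\rho(t,y)=V_0(x^t+y)-V_0(x^t)-\nabla V_0(x^t)\cdot y-\tfrac12H_\rho(t)y\cdot y.
\]
By Taylor's formula, $|\partial_y^\alpha r_\rho(t,y)|\le C_\alpha\langle y\rangle^3$ uniformly in $\rho$ and $t$.

\begin{lemma}\label{lem:escape}
Every sequence $\rho_n\to\infty$ has a subsequence along which, for all but finitely many $t\in[0,T]$, we have $|x^t(\rho_n)|\to\infty$ and $r_{\rho_n}(t,\cdot)\to0$ in $C^\infty(\R^d)$. In particular, the time spent by $x^t(\rho)$, $0\le t\le T$, in a given bounded set tends to zero as $\rho\to\infty$.
\end{lemma}

\begin{proof}
We have $|\nabla V_0(x)|\le M(1+|x|)$, so $X_n(t)=x^t(\rho_n)/|\rho_n|$ satisfies $|\ddot X_n|\le M(|X_n|+|\rho_n|^{-1})$. By Gr\"onwall's lemma, $(X_n)$ is bounded in $C^2([0,T])$. A subsequence converges in $C^1$ to some $X\in W^{2,\infty}$ with $|\ddot X|\le M|X|$ and $|(X,\dot X)(0)|=1$. By Gr\"onwall's lemma again, $(X,\dot X)$ never vanishes. Thus the zeros of $X$ are simple, and there are finitely many. At all other times $|x^t(\rho_n)|\to\infty$, and the claim on $r_{\rho_n}$ follows from the decay of $\partial^\alpha V_0$ for $|\alpha|\ge3$.
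\end{proof}

\begin{lemma}\label{lem:centers}
Assume $\Dyn(\omega,T)$. There is $\gamma>0$ with the following property. Let $A\subset\R^d$ and $L>0$ be such that every $z$ with $|z|\ge L$ and $|\omega\cap B_1(z)|\ge\gamma$ belongs to $A_L$. Then $\fK(A_{R'},T)>0$ for some $R'$.
\end{lemma}

\begin{proof}
Let $R$ be the radius and $\ell>0$ the lower limit in $\Dyn(\omega,T)$. Cover $B_R(0)$ by $N$ unit balls centered in $B_R(0)$, and take $\gamma=\ell/(2NT)$. If $|x|\ge R+L$ and $x\notin A_{R+L}$, then $|\omega\cap B_R(x)|\le N\gamma$. With Lemma~\ref{lem:escape}, this gives $\ell\le NT\gamma+|B_R(0)|\,\fK(A_{R+L},T)$.
\end{proof}

\section{Unique continuation for quadratic Hamiltonians}\label{sec:UC}

Let $H$ be a bounded measurable function from $[0,T]$ to real symmetric matrices. We consider tempered solutions, in the sense of Appendix~\ref{app:quad}, of
\begin{equation}\label{eq:quad}
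i\partial_tv=-\tfrac12\Delta v+\tfrac12\big(H(t)y\cdot y\big)v.
\end{equation}

\begin{proposition}\label{prop:UC}
If a tempered solution of \eqref{eq:quad} vanishes on a fixed open ball for uncountably many $t\in[0,T]$, then it is zero.
\end{proposition}

Since $H$ is only measurable, there is no analyticity in time. We use instead holomorphy along the chords of a curve of symmetric matrices. We need the following classical fact:
\begin{equation}\label{eq:PL}
\begin{gathered}
\text{if $f$ is holomorphic in $\{\im w>0\}$, $|f|\le C$, and $f(is)=O(e^{-ks})$ as $s\to+\infty$,}\\
\text{then }|f(w)|\le Ce^{-k\im w}.
\end{gathered}
\end{equation}
Here $k>0$. To see it, apply the Phragm\'en--Lindel\"of principle to $e^{-ikw}f(w)$, first in the two quadrants and then in the half-plane.

\begin{lemma}\label{lem:two}
Let $f$ be holomorphic in the upper half-plane, with $|f|\le C$. Let $a_1\ne a_2$ be real, and assume that $f(a_j+is)=O(e^{-k/s})$ as $s\to0^+$ for $j=1,2$. Then
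\[
|f(z)|\le C\exp\Big(-\frac{k\im z}{|z-a_1|^2}-\frac{k\im z}{|z-a_2|^2}\Big).
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:PL} to $f(a_1-1/w)$ shows that $f(z)e^{ik/(z-a_1)}$ is bounded by $C$. This function has the same decay as $f$ at $a_2$, so we may repeat the argument there.
\end{proof}

We write $\widehat h(\eta)=\int e^{-iy\cdot\eta}h(y)\,dy$.

\begin{lemma}\label{lem:gauss}
Let $h\in\cS$, $\kappa>0$, and let $M$ be a real positive definite matrix. Then $\widehat h$ vanishes on $\{\frac12M^{-1}\eta\cdot\eta<\kappa\}$ if and only if, for every multi-index $\alpha$ and every $k\in(0,\kappa)$,
\begin{equation}\label{eq:gauss}
\int y^\alpha h(y)e^{-\frac s2My\cdot y}\,dy=O(e^{-k/s})\qquad\text{as }s\to0^+.
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of variables, $M$ is the identity. By Parseval's formula, the integral is a nonzero constant times $s^{-d/2}\int\widehat h\,\partial^\alpha(e^{-|\eta|^2/2s})\,d\eta$. The derivative equals $e^{-|\eta|^2/2s}$ times a polynomial in $\eta$ and $1/s$, whose part of highest degree in $\eta$ is $(-\eta/s)^\alpha$. By induction on $|\alpha|$, the family of estimates \eqref{eq:gauss} is therefore equivalent to
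\[
\int\eta^\alpha\widehat h(\eta)e^{-\lambda|\eta|^2/2}\,d\eta=O(e^{-k\lambda})\quad\text{as }\lambda\to+\infty,\qquad\text{for all $\alpha$ and $k<\kappa$.}
\]
This clearly holds if $\widehat h$ vanishes on the ball $\{|\eta|^2<2\kappa\}$. Conversely, the left-hand side is the Laplace transform of the image of the finite measure $\eta^\alpha\widehat h\,d\eta$ under $\eta\mapsto|\eta|^2/2$. By \eqref{eq:PL} it is $O(e^{-k\re\lambda})$ in the right half-plane, so by the Paley--Wiener theorem the image measure vanishes on $[0,\kappa)$. Hence $\widehat h$ is orthogonal to all polynomials on each centered sphere of radius less than $\sqrt{2\kappa}$, and so vanishes there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UC}]
Let $B_{2\eps}(z_0)$ be the ball, and let $E_0$ be the closed set of times at which $v(t)$ vanishes on it. Pick a condensation point $t_1>0$ of $E_0$. We use the notation of Appendix~\ref{app:quad}, with an initial time $t_0<t_1$ so close to $t_1$ that $\sB(t_1)$ is invertible. Put $\eta_0=\sB(t_1)^{-1}z_0$. There are $r>0$ and a compact interval $I$, which is a neighborhood of $t_1$ in $[0,T]$, such that $\sB(t)$ is invertible and maps $B_r(\eta_0)$ into $B_\eps(z_0)$ for $t\in I$. The uncountable closed set $E_0\cap I$ contains a nonempty perfect set $E$.

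\step{Step 1 -- Reduction to Schwartz data.}
For $\beta\in C_c^\infty(\R^{2d})$, the operator $K_\beta=\int\beta(\rho)\tau_\rho\,d\rho$ has kernel $\int\beta(x-y,\xi)e^{i\xi\cdot y}\,d\xi$, where $\tau_\rho$ is the translation \eqref{eq:tau}. This kernel is a Schwartz function, so $K_\beta$ maps $\cS'$ to $\cS$. If $\beta$ is supported close enough to the origin, \eqref{eq:cov} shows that the solution $\cU(t)K_\beta v(t_0)$ vanishes on $B_\eps(z_0)$ for $t\in E$. Moreover, $K_\beta v(t_0)\to v(t_0)$ in $\cS'$ when $\beta$ runs through an approximate identity. It therefore suffices to treat a solution with $v(t_0)\in\cS$ that vanishes on $E\times B_\eps(z_0)$.

\step{Step 2 -- The size of the hole.}
Suppose that $g=e^{-i\eta_0\cdot y}v(t_0)$ is nonzero. Let $g_t=e^{\frac i2S(t)y\cdot y}g$ and $N(t)=-\dot S(t)$. By \eqref{eq:Sdot}, $N$ is continuous and positive definite on $I$. For positive definite $M$, define
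\[
\kappa(t,M)=\inf\big\{\tfrac12M^{-1}\eta\cdot\eta:\eta\in\supp\widehat{g_t}\big\},\qquad\kappa_*=\inf_{t\in E}\kappa(t,N(t)).
\]
By \eqref{eq:mehler}, $\widehat{g_t}$ vanishes on $B_r(0)$ for $t\in E$. Since $g\ne0$, we get $0<\kappa_*<\infty$.

\step{Step 3 -- Two nearby holes make a larger one.}
Fix $t\in E$ and $0<k<\kappa_*$. Choose $s_j\in E\setminus\{t\}$ tending to $t$, and set
\[
M_j=\frac{S(s_j)-S(t)}{t-s_j}.
\]
Both $M_j$ and $N(s_j)$ tend to $N(t)$. Hence $\kappa(t,M_j)>k$ and $\kappa(s_j,M_j)>k$ for large $j$. For a multi-index $\alpha$, the function
\[
f_j(z)=\int y^\alpha g(y)\,e^{\frac i2(S(t)+zM_j)y\cdot y}\,dy
\]
is holomorphic in the upper half-plane and bounded by $C_\alpha=\|y^\alpha g\|_{L^1}$. The line $z\mapsto S(t)+zM_j$ passes through $S(t)$ at $z=0$ and through $S(s_j)$ at $z=t-s_j$. By Lemma~\ref{lem:gauss}, the hypothesis of Lemma~\ref{lem:two} holds at these two points. Thus
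\[
|f_j(is)|\le C_\alpha\exp\Big(-\frac ks-\frac{ks}{s^2+(t-s_j)^2}\Big),\qquad s>0.
\]
Letting $j\to\infty$ with $s$ fixed gives
\[
\Big|\int y^\alpha g_t(y)e^{-\frac s2N(t)y\cdot y}\,dy\Big|\le C_\alpha e^{-2k/s}.
\]
This holds for all $\alpha$, so $\kappa(t,N(t))\ge2k$ by Lemma~\ref{lem:gauss}. As $t\in E$ and $k<\kappa_*$ were arbitrary, $\kappa_*\ge2\kappa_*$, which contradicts Step 2.
\end{proof}

\section{Proof of the main theorem: necessity and regular sets}\label{sec:main}

Write $\ip fg=\int f\bar g$. For $\rho=(x_0,\xi_0)$, let
\begin{equation}\label{eq:tau}
\tau_\rho f(x)=e^{i\xi_0\cdot(x-x_0)}f(x-x_0).
\end{equation}
The frame moving with $\phi^t(\rho)$ is given by the unitary operators
\[
\mathcal T_\rho(t)=e^{i\theta(t)}\tau_{\phi^t(\rho)},\qquad\theta(t)=\int_0^t\big(\tfrac12|\xi^s|^2-V_0(x^s)\big)\,ds.
\]
A direct computation with Hamilton's equations gives
\begin{equation}\label{eq:frame}
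\mathcal T_\rho(t)^{-1}(i\partial_t-P)\mathcal T_\rho(t)=i\partial_t+\tfrac12\Delta-\tfrac12H_\rho(t)y\cdot y-r_\rho(t,y)-W(x^t+y).
\end{equation}
Given a sequence $(\rho_n)$, we abbreviate $x^t(\rho_n)$, $H_{\rho_n}$, $r_{\rho_n}$ to $x_n^t$, $H_n$, $r_n$. We denote by $(h_\alpha)$ the Hermite basis of $L^2(\R^d)$, so that $h_0$ is the normalized Gaussian.

\begin{proof}[Proof of Theorem~\ref{thm}(i)]
If $\Dyn(\omega,T)$ fails, there are points $\rho_n\to\infty$ with $\int_0^T|\omega\cap B_n(x_n^t)|\,dt\le1/n$. Pass to the subsequence of Lemma~\ref{lem:escape}. Let $g_n$ solve \eqref{eq:quad} with $H=H_n$ and $g_n(0)=h_0$. By Appendix~\ref{app:quad}, the functions $g_n(t)$ stay in a bounded subset of $\cS$. Hence $\|(r_n(t)+W(x_n^t+\cdot))g_n(t)\|_{L^2}$ is bounded and tends to zero for almost every $t$. Set $u_n=\tau_{\rho_n}h_0$. By \eqref{eq:frame} and Duhamel's formula, $e^{-itP}u_n-\mathcal T_{\rho_n}(t)g_n(t)\to0$ in $L^2$, uniformly on $[0,T]$. On the other hand,
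\[
\int_0^T\|\mathcal T_{\rho_n}(t)g_n(t)\|_{L^2(\omega)}^2\,dt\le\frac1n\sup_t\|g_n(t)\|_{L^\infty}^2+T\sup_t\int_{|y|\ge n}|g_n(t)|^2\,dy\longrightarrow0.
\]
Since $\|u_n\|_{L^2}=1$, $\Obs(\omega,T)$ fails.
\end{proof}

For sufficiency we use a weak norm that measures size near the origin of phase space. Let $c_\alpha=c(1+|\alpha|)^{-d-1}$, with $c$ chosen so that $\sum_\alpha c_\alpha=1$, and put
\[
\|f\|_-^2=\sum_\alpha c_\alpha|\ip f{h_\alpha}|^2,\qquad\|\varphi\|_+^2=\sum_\alpha c_\alpha^{-1}|\ip\varphi{h_\alpha}|^2.
\]
Then $|\ip f\varphi|\le\|f\|_-\|\varphi\|_+$, and $\|\cdot\|_+$ is continuous on $\cS$. Let $d\mu=(2\pi)^{-d}d\rho$. Plancherel's theorem gives $\int|\ip f{\tau_\rho h_\alpha}|^2\,d\mu=\|f\|_{L^2}^2$. Since the flow preserves $\mu$, it follows that for $f\in L^2((0,T)\times\R^d)$,
\begin{equation}\label{eq:avg}
\int\mathcal N[f]\,d\mu=\|f\|_{L^2((0,T)\times\R^d)}^2,\qquad\text{where}\quad\mathcal N[f](\rho)=\int_0^T\|\mathcal T_\rho(t)^{-1}f(t)\|_-^2\,dt.
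\end{equation}

\begin{proposition}\label{prop:key}
Given $T,R,L,\gamma,\eps>0$, there is $C>0$ such that $\Obs(A_\eps,T)$ holds with cost $C$ for every $A\subset\R^d$ satisfying
\begin{equation}\label{eq:hyp}
\big|\{t\in(0,T):x^t(\rho)\in A_R\}\big|\ge\gamma\qquad\text{for all }|\rho|\ge L.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are sets $A^n$ satisfying \eqref{eq:hyp}, solutions $\psi_n(t)=e^{-itP}u_n$ with $\|u_n\|_{L^2}=1$, and positive numbers $\delta_n\to0$ such that
\[
\int_0^T\|\psi_n(t)\|_{L^2(\omega_n)}^2\,dt\le\delta_n,\qquad\omega_n=(A^n)_\eps.
\]
We pass to subsequences freely.

\step{Step 1 -- The mass escapes to infinity in phase space.}
Applying \eqref{eq:hyp} to one fixed trajectory shows that all the $A^n$ meet a fixed bounded set. We may thus assume that all the $\omega_n$ contain a fixed ball, and that $u_n\rightharpoonup u$. Then $e^{-itP}u$ vanishes on that ball for $0<t<T$, so $u=0$ by Lemma~\ref{lem:invisible}. Therefore $m_n(\rho)=|\ip{u_n}{\tau_\rho h_0}|^2\le1$ tends to zero pointwise, while $\int m_n\,d\mu=1$. Hence there are $L_n\to\infty$ such that, for large $n$,
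\begin{equation}\label{eq:half}
\int_{|\rho|\ge L_n}m_n\,d\mu\ge\tfrac12.
\end{equation}

\step{Step 2 -- Selection of a trajectory.}
Choose radii $0=\sigma_0<\sigma_1<\cdots$, tending to infinity, such that $W_k=\one_{\{|x|\ge\sigma_k\}}W$ satisfies $\sum_k\|W_k\|_{L^\infty}^2<\infty$. Set
\[
G_n=\mathcal N[\psi_n]+\delta_n^{-1}\mathcal N[\one_{\omega_n}\psi_n]+\sum_{k\ge0}\mathcal N[W_k\psi_n].
\]
By \eqref{eq:avg}, $\int G_n\,d\mu\le C_0$ with $C_0$ independent of $n$. In view of \eqref{eq:half}, there is $\rho_n$ with $|\rho_n|\ge L_n$ and $G_n(\rho_n)<3C_0m_n(\rho_n)$. In particular $m_n(\rho_n)>0$, and we can define
\[
v_n(t)=\frac{\mathcal T_{\rho_n}(t)^{-1}\psi_n(t)}{\ip{u_n}{\tau_{\rho_n}h_0}}.
\]
Then $\ip{v_n(0)}{h_0}=1$ and
\begin{equation}\label{eq:bounds}
\int_0^T\Big(\|v_n\|_-^2+\delta_n^{-1}\|\one_{\omega_n}(x_n^t+\cdot)v_n\|_-^2+\sum_{k\ge0}\|W_k(x_n^t+\cdot)v_n\|_-^2\Big)\,dt\le3C_0.
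\end{equation}

\step{Step 3 -- The limiting equation.}
We may assume that the conclusion of Lemma~\ref{lem:escape} holds, and that $H_n\to H$ weakly-$*$ in $L^\infty(0,T)$. For $\varphi\in\cS$, \eqref{eq:frame} gives
\begin{equation}\label{eq:weak}
i\frac d{dt}\ip{v_n}\varphi=-\tfrac12\ip{v_n}{\Delta\varphi}+\tfrac12\sum_{j,l}H_n^{jl}\ip{v_n}{y_jy_l\varphi}+\ip{v_n}{r_n\varphi}+\ip{W(x_n^t+\cdot)v_n}\varphi.
\end{equation}
By \eqref{eq:bounds}, where $W_0=W$, the $H^1(0,T)$ norm of $\ip{v_n}\varphi$ is bounded by a Schwartz seminorm of $\varphi$ independent of $n$. Its $C^{1/2}([0,T])$ norm is then bounded by such a seminorm $\mathsf p(\varphi)$. By Ascoli's theorem and the separability of $\cS$, there is $v:[0,T]\to\cS'$ such that, along a subsequence,
\begin{equation}\label{eq:unif}
\ip{v_n(t)}\varphi\longrightarrow\ip{v(t)}\varphi\quad\text{uniformly on $[0,T]$, for every }\varphi\in\cS.
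\end{equation}
In particular, $|\ip{v(t)}\varphi|\le\mathsf p(\varphi)$ and $\ip{v(0)}{h_0}=1$.

Take $\varphi\in C_c^\infty$ and integrate \eqref{eq:weak} in time. The first two terms on the right pass to the limit by \eqref{eq:unif} and weak-$*$ convergence. The third is at most $\mathsf p(r_n(t)\varphi)$, which is bounded and tends to zero for almost every $t$. Call the fourth term $b_n(t)$, and let $\nu_n(t)$ be the number of indices $k$ with $\sigma_k\le\dist(0,x_n^t+\supp\varphi)$. For each such $k$ we may replace $W$ by $W_k$ in $b_n(t)$. Thus \eqref{eq:bounds} yields $\int_0^T\nu_n|b_n|^2\,dt\le3C_0\|\varphi\|_+^2$. Since $\nu_n\ge1$ and $\nu_n\to\infty$ almost everywhere,
\[
\Big(\int_0^T|b_n|\,dt\Big)^2\le3C_0\|\varphi\|_+^2\int_0^T\frac{dt}{\nu_n(t)}\longrightarrow0.
\]
The limiting identity extends to all $\varphi\in\cS$ by density. Hence $v$ is a nonzero tempered solution of \eqref{eq:quad}.

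\step{Step 4 -- The limit has a hole.}
Cover $B_R(0)$ by $N$ open balls of radius $\eps/2$. If $x_n^t\in(A^n)_R$, one of them contains a point of $A^n-x_n^t$, and is therefore included in $\omega_n-x_n^t$. By \eqref{eq:hyp}, along a subsequence there is a fixed ball $B$ of the cover such that
\[
E_n=\{t\in(0,T):(x_n^t+B)\cap A^n\ne\varnothing\}
\]
has measure at least $\gamma/N$. For $t\in E_n$ we have $x_n^t+B\subset\omega_n$. So for $\varphi\in C_c^\infty(B)$, \eqref{eq:bounds} gives
\[
\int_{E_n}|\ip{v_n(t)}\varphi|^2\,dt\le3C_0\delta_n\|\varphi\|_+^2\longrightarrow0.
\]
Let $e$ be a weak-$*$ limit of $\one_{E_n}$, so that $0\le e\le1$ and $\int e\ge\gamma/N$. By \eqref{eq:unif}, $\int e\,|\ip v\varphi|^2\,dt=0$. By continuity, $v(t)$ vanishes on $B$ for every $t$ in the support of $e\,dt$, a set of positive measure. Proposition~\ref{prop:UC} gives $v=0$, a contradiction.
\end{proof}

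\begin{proof}[Proof of Theorem~\ref{thm}(iii) and (ii)(a)]
If $\fK(A_R,T)>0$, then \eqref{eq:hyp} holds for some $\gamma$ and $L$, and Proposition~\ref{prop:key} gives $\Obs(A_\eps,T)$. The converse follows from (i), because $|A_\eps\cap B_R(x)|\le|B_R(0)|\,\one_{A_{R+\eps}}(x)$.

Now let $\omega$ be regular and satisfy $\Dyn(\omega,T)$. Take $\gamma$ from Lemma~\ref{lem:centers}, then $\eps$ and $L$ from Definition~\ref{def:reg}. The lemma applies to $A=\{a:B_\eps(a)\subset\omega\}$. By (iii), the set $A_\eps\subset\omega$ observes in time $T$.
\end{proof}

\section{Proof of the main theorem: measurable sets}\label{sec:rough}

We show that in one variable a measurable set controls an interval lying between two of its parts. Observing on both sides is what allows turning points. Let $J=(0,1)$ and fix $M,\gamma>0$. We call $(F,a,b)$ \emph{admissible} if $F\subset J$ is measurable, $0<a<b<1$, and
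\[
|F\cap(0,a)|\ge\gamma,\qquad|F\cap(b,1)|\ge\gamma.
\]
For nearly constant $q$, estimates like the next one appear in \cite{SSY,CLL}.

\begin{lemma}\label{lem:ode}
For every $\eta>0$ there are $C,K>0$ with the following property. Let $q\in C^2([0,1])$ be real, with $|q''|\le2M(1+|q'|)$ and $|q(0)|+|q'(0)|\ge K$. Then for all admissible $(F,a,b)$ and all $w\in H^2(J)$,
\[
\|w\|_{L^2(a,b)}^2\le C\|w\|_{L^2(F)}^2+\eta\big(\|w\|_{L^2(J)}^2+\|w''+qw\|_{L^2(J)}^2\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $q_n$, $(F_n,a_n,b_n)$ and $w_n$ such that $\lambda_n^2=|q_n(0)|+|q_n'(0)|\to\infty$ and, with $f_n=w_n''+q_nw_n$,
\[
\|w_n\|_{L^2(J)}^2+\|f_n\|_{L^2(J)}^2=1,\qquad\|w_n\|_{L^2(a_n,b_n)}^2\ge\eta,\qquad\|w_n\|_{L^2(F_n)}\to0.
\]
By Gr\"onwall's lemma, $\ell_n=q_n/\lambda_n^2$ is bounded in $C^2$. Along a subsequence, $\ell_n\to\ell$ in $C^1$, with $|\ell(0)|+|\ell'(0)|=1$ and $|\ell''|\le2M|\ell'|$. So either $\ell$ is a nonzero constant, or $\ell'$ never vanishes. After a reflection of $J$, we may assume that $\ell$ is nondecreasing. We may also assume that $a_n\to a\ge\gamma$, that $b_n\to b\le1-\gamma$, and that $|w_n|^2dx$ converges in $\mathcal D'(J)$ to a measure $\nu$. Then $\nu([a,b])\ge\eta$.

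\step{Step 1 -- The limiting measure.}
The identity $\frac12(|w_n|^2)''=|w_n'|^2-q_n|w_n|^2+\re(f_n\bar w_n)$ shows that $\lambda_n^{-2}|w_n'|^2\to\ell\nu$ in $\mathcal D'(J)$. Thus $w_n'/\lambda_n$ is bounded in $L^2_{\rm loc}(J)$, and $\nu$ vanishes on $\{\ell<0\}$. It follows that $\ell(b)\ge0$, and so $\ell>0$ on $(b,1)$. The energy $\mathcal E_n=\lambda_n^{-2}|w_n'|^2+\ell_n|w_n|^2$ tends to $2\ell\nu$ and satisfies
\begin{equation}\label{eq:energy}
\mathcal E_n'=\ell_n'|w_n|^2+2\lambda_n^{-2}\re(f_n\bar w_n').
\end{equation}
Hence $\mathcal E_n$ is bounded in $W^{1,1}_{\rm loc}(J)\subset L^\infty_{\rm loc}(J)$, and $(2\ell\nu)'=\ell'\nu$. On the interval $\{\ell>0\}$ this gives $\ell\nu=c\sqrt\ell\,dx$ with $c\ge0$. If $c=0$, then $\ell\nu=0$ on $J$, so $\ell'\nu=0$ too. As $\ell$ and $\ell'$ have no common zero, this would force $\nu=0$. Therefore $c>0$.

\step{Step 2 -- Sublevel sets of $w_n$ are small.}
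Let $I=[b+\gamma/4,1-\gamma/4]$, so that $|F_n\cap I|\ge\gamma/3$ for large $n$. On $I$ the functions $\ell_n$ are eventually bounded below by a positive constant, so $w_n$ and $w_n'/\lambda_n$ are uniformly bounded there. By \eqref{eq:energy}, $\mathcal E_n$ is bounded in $H^1(I)$, and it converges uniformly on $I$ to $2c\sqrt\ell>0$. Consequently there are $c_1,\delta_0>0$ such that, for large $n$ and $x\in I$,
\[
|w_n(x)|\le\delta_0\quad\Longrightarrow\quad|w_n'(x)|\ge2c_1\lambda_n.
\]
The equation gives $|w_n'(x)-w_n'(y)|\le C\lambda_n^2|x-y|+1$ on $I$. For a small $c_2>0$ and large $n$, this is at most $c_1\lambda_n$ when $|x-y|\le c_2/\lambda_n$. If two such points both lie in $\{|w_n|\le\delta\}$, with $\delta\le\delta_0$, then
\[
c_1\lambda_n|x-y|\le|w_n(x)-w_n(y)|\le2\delta.
\]
Covering $I$ by $O(\lambda_n)$ intervals of length $c_2/\lambda_n$, we obtain $|I\cap\{|w_n|\le\delta\}|\le C'\delta$, with $C'$ independent of $n$ and $\delta$. Choose $\delta$ with $C'\delta\le\gamma/6$. Then $\|w_n\|_{L^2(F_n)}^2\ge\delta^2\gamma/6$, a contradiction.
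\end{proof}

\begin{proposition}\label{prop:local}
Let $\chi\in C_c^\infty(0,T)$ and $\eta>0$. There is $C=C(M,\gamma,T,\chi,\eta)$ with the following property. Let $U=U_0+U_1$, where $U_0\in C^2([0,1])$ and $U_1\in L^\infty(J)$ are real, $|U_0''|\le M(1+|U_0'|)$ and $|U_1|\le M$. Let $\psi\in L^2((0,T)\times J)$ solve $i\partial_t\psi=-\frac12\partial_x^2\psi+U\psi$ in distributions. Then for all admissible $(F,a,b)$,
\[
\|\chi\psi\|_{L^2((0,T)\times(a,b))}^2\le C\|\psi\|_{L^2((0,T)\times F)}^2+\eta\|\psi\|_{L^2((0,T)\times J)}^2.
\]
\end{proposition}

The treatment of bounded time frequencies below follows the strategy of \cite{CLL}.

\begin{proof}
Otherwise there are potentials $U_n=U_{0,n}+U_{1,n}$, admissible triples $(F_n,a_n,b_n)$, and solutions $\psi_n$ of norm one such that
\[
\|\psi_n\|_{L^2((0,T)\times F_n)}\to0,\qquad\|\chi\psi_n\|^2_{L^2((0,T)\times(a_n,b_n))}\ge\eta.
\]
Multiplying $\psi_n$ by a phase depending on time, we may assume $U_{0,n}(0)=0$. For $\zeta\in C_c^\infty(0,T)$, the function $\psi_n[\zeta]=\int\zeta(t)\psi_n(t)\,dt$ belongs to $H^2(J)$ and satisfies
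\begin{equation}\label{eq:zeta}
\psi_n[\zeta]''=2U_n\psi_n[\zeta]+2i\psi_n[\zeta'].
\end{equation}

\step{Step 1 -- Large time frequency or large force.}
Let $w_n(\tau)=(2\pi)^{-1/2}\psi_n[\chi e^{it\tau}]$ and $q_{n,\tau}=2(\tau-U_{0,n})$. By \eqref{eq:zeta} and Plancherel's theorem,
\[
\int_\R\big(\|w_n\|_{L^2(J)}^2+\|w_n''+q_{n,\tau}w_n\|_{L^2(J)}^2\big)\,d\tau\le C_1,
\]
where $C_1$ depends only on $M$ and $\chi$. Apply Lemma~\ref{lem:ode} with $\eta/(2C_1)$ in place of $\eta$. The frequencies with $|\tau|+|U_{0,n}'(0)|\ge K$ then contribute at most $\eta/2+o(1)$ to the integral $\int\|w_n\|_{L^2(a_n,b_n)}^2d\tau$, which is at least $\eta$. So for large $n$,
\begin{equation}\label{eq:slow}
|U_{0,n}'(0)|\le K,\qquad\int_{-K}^K\|w_n(\tau)\|_{L^2(J)}^2\,d\tau\ge\eta/3.
\end{equation}

\step{Step 2 -- Compactness.}
By \eqref{eq:slow} and Gr\"onwall's lemma, $U_n$ is bounded in $L^\infty(J)$. Along a subsequence, $U_n\to U$ and $\one_{F_n}\to e$ weakly-$*$, with $\int e\ge2\gamma$, and $\psi_n\rightharpoonup\psi$ in $L^2$. For each $\zeta$, \eqref{eq:zeta} bounds $\psi_n[\zeta]$ in $H^2(J)$, so $\psi_n[\zeta]\to\psi[\zeta]$ in $C^1([0,1])$. The limit satisfies \eqref{eq:zeta} with the potential $U$. Moreover, $\psi\ne0$ by \eqref{eq:slow} and dominated convergence. Finally $\int e|\psi[\zeta]|^2=0$, so $\psi[\zeta]$ vanishes on the support of $e\,dx$, which has no isolated point. Fixing $x_0$ in this support, we get $\psi[\zeta](x_0)=\psi[\zeta]'(x_0)=0$ for all $\zeta$.

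\step{Step 3 -- Uniqueness.}
Variation of constants in \eqref{eq:zeta} gives
\[
|\psi[\zeta](x)|\le C\Big|\int_{x_0}^x|x-y|\,|\psi[\zeta'](y)|\,dy\Big|,
\]
with $C$ depending only on $\|U\|_{L^\infty}$. After $k$ iterations,
\[
\|\psi[\zeta]\|_{L^\infty(J)}\le\frac{C^k}{(2k-1)!}\|\psi[\zeta^{(k)}]\|_{L^2(J)}\le\frac{C^k}{(2k-1)!}\|\zeta^{(k)}\|_{L^2(0,T)}.
\]
The right-hand side tends to zero if $\zeta$ is in the Gevrey class of order $3/2$. Such test functions are dense in $L^2(0,T)$, so $\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(ii)(b) and (c)]
Assume $\Dyn(\omega,T)$, let $\gamma_0$ be the constant of Lemma~\ref{lem:centers}, and put $J_k=(k,k+1)$ for $k\in\mathbf Z$.

\step{Case (b).}
Let $\mathcal G=\{k:|\omega\cap J_k|\ge\gamma_0/3\}$. For $k\in\mathcal G$, choose $a_k<b_k$ cutting $J_k$ into three intervals in which $\omega$ has equal measure. Then $(\omega\cap J_k,a_k,b_k)$ is a translate of an admissible triple with $\gamma=\gamma_0/9$, and $b_k-a_k\ge\gamma$. Let $\Omega$ be the union of the intervals $(a_k,b_k)$, and let $A$ be the set of their midpoints. A unit ball meets at most three of the $J_k$, so Lemma~\ref{lem:centers} applies to $A$ with $L=3$. Since $A_{\gamma/2}\subset\Omega$, assertion (iii) gives $\Obs(\Omega,T)$, with some cost $C_\Omega$.

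Choose $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\int_0^T(1-\chi^2)\le1/(2C_\Omega)$. Let $\psi(t)=e^{-itP}u$. Summing Proposition~\ref{prop:local} over $k\in\mathcal G$, with $U_0=V_0$ and $U_1=W$, we obtain
\begin{equation}\label{eq:absorb}
\frac{\|u\|_{L^2}^2}{2C_\Omega}\le\int_0^T\chi^2\|\psi(t)\|_{L^2(\Omega)}^2\,dt\le C\int_0^T\|\psi(t)\|_{L^2(\omega)}^2\,dt+\eta T\|u\|_{L^2}^2.
\end{equation}
The choice $\eta=1/(4TC_\Omega)$ proves $\Obs(\omega,T)$.

\step{Case (c).}
We may assume $d\ge2$ and write $\omega=\{x:|x|\in F\}$. A sphere meets a unit ball in a set of area at most some $c_d$, so
\[
|\omega\cap B_1(z)|\le c_d\,\big|F\cap(|z|-1,|z|+1)\big|.
\]
Let $\mathcal G=\{k\ge1:|F\cap J_k|\ge\gamma_0/(3c_d)\}$, and define $a_k,b_k$ from $F$ as before. Let $\Omega$ be the union of the shells $\{a_k<|x|<b_k\}$, and let $A$ be the union of their middle spheres. Lemma~\ref{lem:centers} and (iii) again give $\Obs(\Omega,T)$.

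Expand $\psi(t,r\vartheta)=r^{-(d-1)/2}\sum_j\psi_j(t,r)Y_j(\vartheta)$ in orthonormal spherical harmonics. Each $\psi_j$ solves the one-dimensional equation with $U_0=V_0(r)+\mu_j/(2r^2)$ and $U_1=W(r)$, for some $\mu_j\in\R$. Differentiating, we find
\[
U_0''=V_0''+\frac3r\,(V_0'-U_0').
\]
Since $V_0''$ and $V_0'/r$ are bounded on $\{r\ge1\}$, we have $|U_0''|\le M(1+|U_0'|)$ there, with $M$ independent of $j$. Summing Proposition~\ref{prop:local} over $j$ and $k\in\mathcal G$ gives \eqref{eq:absorb}, and we conclude as before.
\end{proof}

\section{Proofs of the examples}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{prop:swept}]
By Theorem~\ref{thm}, it suffices to compare the density condition with $\Dyn(\omega,T)$. Write $I=I_T(\rho)$ and $D=|I|$. For stationary trajectories the comparison is immediate, so assume $D>0$. The velocity $y=\xi^t$ solves $\ddot y=-V_0''(x^t)y$. By Gr\"onwall's lemma, $|(y,\dot y)(t)|\asymp|(y,\dot y)(0)|$ on $[0,T]$, with constants independent of $\rho$. This quantity is also comparable to $D$. Indeed $D\le T\sup|y|$, and after normalizing $|(y,\dot y)(0)|=1$, no sequence of such functions can converge to zero in $C^1$, so compactness bounds $D$ from below.

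Assume the density condition with radius $R$. Since $|y|\le CD$,
\[
\int_0^T|\omega\cap B_{2R}(x^t)|\,dt\ge\frac1{CD}\int_I|\omega\cap B_{2R}(x)|\,dx\ge\frac{\min(D,R)}{CD}|\omega\cap I_R|\ge\frac RC\,\frac{|\omega\cap I_R|}{|I_R|}.
\]
This gives $\Dyn(\omega,T)$.

Conversely, by Sturm's comparison theorem, $y$ has a bounded number of zeros in $[0,T]$. For small $\delta$ we have $|\dot y|\ge cD$ on $\{|y|\le\delta D\}$. Each component of this set contains a zero of $y$ or an endpoint of $[0,T]$, so the set has measure $O(\delta)$. Changing variables on its complement, we get
\[
\int_0^T|\omega\cap B_R(x^t)|\,dt\le\min\Big(CR\delta+\frac{CR}{\delta D}|\omega\cap I_R|,\ T|\omega\cap I_R|\Big).
\]
Under $\Dyn(\omega,T)$, a small fixed $\delta$ yields $|\omega\cap I_R|\ge c\max(D,1)$ for large $\rho$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Take $V_0=V$ outside a compact set. Let $s=2m-1\in(0,1)$, $a_T=mT^2/16$, $I=I_T(\rho)$ and $X=\max_I|x|$. By Lemma~\ref{lem:escape}, $X\to\infty$ as $\rho\to\infty$. If $|I|=O(X^s)$, then $\ddot x^t$ has constant sign and modulus $(m+o(1))X^s$ on $[0,T]$. In that case
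\[
2|I|\ge|x^0-2x^{T/2}+x^T|=(m+o(1))X^sT^2/4.
\]
Thus $|I|\ge(2a_T-o(1))X^s$ for all trajectories. Equality holds asymptotically for the trajectories that are at rest at $\pm X$ at time $T/2$.

Suppose $a_T>\kappa(\omega)$, and fix $a\in(\kappa(\omega),a_T)$. For large $\rho$, the set $I\cap\{|x|\ge X/2\}$ contains an interval of length at least $\max(|I|/4,2aX^s)$. It therefore contains at least $|I|/(16aX^s)$ disjoint windows $B_{a|x|^s}(x)$, each meeting $\omega$ in measure at least $cX^s$. So $|\omega\cap I|\ge c'|I|$, and Proposition~\ref{prop:swept} gives $\Obs(\omega,T)$.

Conversely, assume $\Obs(\omega,T)$. The window $B_{a_T|x|^s}(x)$ differs by a set of measure $o(|x|^s)$ from the interval swept by the trajectory that is at rest at its outer endpoint at time $T/2$. By Proposition~\ref{prop:swept}, the lower limit in the definition of $\kappa(\omega)$ is positive for $a=a_T$. It is a Lipschitz function of $a$, so it remains positive for some $a<a_T$. Hence $\kappa(\omega)<a_T$.
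\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
In (i), the set $A=\{a:B_\eps(a)\subset\omega\}$ satisfies $A_L=\R^d$, and Proposition~\ref{prop:key} applies.

A thick set satisfies $\Dyn(\omega,T)$ for every $T$, so sufficiency in (ii) and (iii) follows from Theorem~\ref{thm}(ii). For necessity, Theorem~\ref{thm}(i) gives $\Dyn(\omega,T)$. In (ii), the trajectory starting at $(x,0)$ stays within $T^2\|\nabla V_0\|_{L^\infty}$ of $x$. In (iii), every $x\ne0$ lies on a circular orbit of speed $(x\cdot\nabla V_0(x))^{1/2}$, along which $|\omega\cap B_R(x^t)|$ is constant. In both cases $|\omega\cap B_{R'}(x)|\ge c>0$ for some $R'$ and all large $|x|$. Enlarging $R'$ gives the bound for all $x$.
\end{proof}

\appendix

\section{Absence of invisible solutions}

\begin{lemma}\label{lem:invisible}
Let $u\in L^2(\R^d)$. If $e^{-itP}u$ vanishes on an open ball $B$ for $0<t<T$, then $u=0$.
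\end{lemma}

\begin{proof}
Adding a constant to $V$, we may assume $P\ge0$. For $\varphi\in C_c^\infty(B)$, the function $\ip{e^{-izP}u}\varphi$ is holomorphic for $\im z<0$, continuous for $\im z\le0$, and zero on $(0,T)$. So it vanishes identically, and so does the associated complex spectral measure. Thus $b(P)u=0$ on $B$ for every bounded Borel function $b$. For $\Lambda>0$, the function
\[
w(s,\cdot)=\cosh\big(s\sqrt{2P}\big)\one_{[0,\Lambda]}(P)u
\]
solves $(\partial_s^2+\Delta)w=2Vw$ in $\R^{1+d}$, belongs to $H^2_{\rm loc}$, and vanishes on $\R\times B$. A solution of such an equation, with a locally bounded potential, that vanishes on a nonempty open set is zero \cite[Section 17.2]{Hor}. Hence $\one_{[0,\Lambda]}(P)u=0$ for all $\Lambda$.
\end{proof}

\section{Quadratic propagators}\label{app:quad}

We recall some consequences of the metaplectic representation \cite[Chapter 4]{Fol}. Fix $t_0\in[0,T]$. Let $\sA,\sB$ be the matrix solutions of $\ddot Y+H(t)Y=0$ for which
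\[
\Phi(t)=\begin{pmatrix}\sA(t)&\sB(t)\\\dot\sA(t)&\dot\sB(t)\end{pmatrix}
\]
is the identity at $t_0$. Then $\Phi$ is a Lipschitz path of symplectic matrices. Let $\cU(t)$ be its continuous lift to metaplectic operators, with $\cU(t_0)=\mathrm{Id}$.

Metaplectic operators are unitary on $L^2$ and continuous on $\cS$ and $\cS'$. The group acts smoothly on $\cS$, and its generators are the Weyl quantizations of quadratic forms. Hence, for $\varphi\in\cS$, the path $\cU(t)\varphi$ is Lipschitz in $\cS$ and solves \eqref{eq:quad} for almost every $t$. It stays in a bounded subset of $\cS$ depending only on $\varphi$, $T$ and $\|H\|_{L^\infty}$. We also have the covariance relation
\begin{equation}\label{eq:cov}
\cU(t)\tau_\rho=c(t,\rho)\,\tau_{\Phi(t)\rho}\,\cU(t),\qquad|c(t,\rho)|=1.
\end{equation}
The matrix $\sB(t)$ is invertible when $|t-t_0|$ is positive and small in terms of $\|H\|_{L^\infty}$. Whenever it is invertible, $S=\sB^{-1}\sA$ is symmetric and, for some $c(t)\ne0$,
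\begin{equation}\label{eq:mehler}
\cU(t)\varphi(x)=c(t)\,e^{\frac i2\dot\sB\sB^{-1}x\cdot x}\int e^{-i\sB^{-1}x\cdot y}\,e^{\frac i2S(t)y\cdot y}\varphi(y)\,dy.
\end{equation}
The symplectic relations give $\dot\sB\sB^{-1}\sA-\dot\sA=(\sB^{-1})^{\mathsf T}$. Therefore $S$ is $C^1$, with
\begin{equation}\label{eq:Sdot}
\dot S=-\sB^{-1}(\sB^{-1})^{\mathsf T}.
\end{equation}

A \emph{tempered solution} of \eqref{eq:quad} is a map $v:[0,T]\to\cS'$ such that $|\ip{v(t)}\varphi|$ is bounded by a fixed Schwartz seminorm of $\varphi$, and such that \eqref{eq:quad}, tested against any $\varphi\in\cS$, holds in time-integrated form. For such $v$, the function $\ip{v(t)}{\cU(t)\varphi}$ is Lipschitz and has zero derivative at every Lebesgue point of $H$. Hence $v(t)=\cU(t)v(t_0)$.

\end{document}
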